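\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\cC{\mathcal{C}}
\def\cN{\mathcal{N}}
\def\cW{\mathcal{W}}
\def\cH{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Lipschitz and $W^{2,2}$ Estimates for Neumann Problems\\ for Systems in Three-Dimensional Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Neumann problems in an arbitrary bounded convex domain in $\R^3$ for symmetric elliptic systems with constant coefficients, for anisotropic elasticity, and for the Stokes equations. We show that the stress is bounded and has square integrable derivatives up to the boundary, away from a finite set of vertices. We then determine the exact range of $p\ge2$ for which the $L^p$ Neumann problem is solvable, in terms of finitely many tangent cones. The proof rests on the positivity of the Neumann matrix of a three-dimensional convex cone.
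\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded convex domain with outward unit normal $n$. We study the Neumann problem
\begin{equation}\label{NP}
\dv T=0\quad\text{in }\Omega,\qquad Tn=g\quad\text{on }\partial\Omega,
\end{equation}
for $u:\Omega\to\R^m$. The \emph{stress} $T$ is an $m\times3$ matrix field of one of the following types, where $A$ is a constant, real, symmetric linear map on $\R^{m\times3}$.
\begin{itemize}
\item[(a)] (Elliptic systems) $T=A\nabla u$, and $A$ is positive definite.
\item[(b)] (Elasticity) $m=3$ and $T=A\nabla u$, where $A$ vanishes on skew matrices and is positive definite on symmetric matrices.
\item[(c)] (Stokes equations) $m=3$, $\dv u=0$, and $T=\nabla u+\mu(\nabla u)^t-\phi I$, where $\phi$ is the pressure and $-1<\mu\le1$.
\end{itemize}
We refer to (b), and to (c) with $\mu=1$, as the \emph{traction cases}. In the other cases $|T|\approx|\nabla u|+|\phi|$. In every case $|\nabla T|\approx|\nabla^2u|+|\nabla\phi|$. Here we set $\phi=0$ in (a) and (b).

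Put $D(x_0,r)=B(x_0,r)\cap\Omega$ and $I(x_0,r)=B(x_0,r)\cap\partial\Omega$. A boundary point is called a \emph{vertex} if its closed tangent cone contains no line. The vertices of a convex domain may be dense in its boundary. Our main result is that only finitely many of them can affect regularity.

\begin{thm}\label{main}
Let $\Omega$ be a bounded convex domain in $\R^3$, and fix a system of type {\rm(a)}, {\rm(b)} or {\rm(c)}. There exist a finite set $V$ of vertices and constants $C,r_0>0$ with the following property. Suppose that $x_0\in\partial\Omega$, $0<r<r_0$ and $B(x_0,2r)\cap V=\emptyset$. Then every weak solution in $D(x_0,2r)$ with $Tn=0$ on $I(x_0,2r)$ satisfies
\begin{align}
\sup_{D(x_0,r)}|T|^2&\le C\fint_{D(x_0,2r)}|T|^2,\label{Lip}\\
\int_{D(x_0,r)}\big(|\nabla^2u|^2+|\nabla\phi|^2\big)&\le\frac C{r^2}\int_{D(x_0,2r)}|T|^2.\label{W22}
\end{align}
\end{thm}

\begin{remark}
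For the Stokes equations with $\mu=0$, Geng and Shen \cite{GS} proved \eqref{W22} in all dimensions, with no exceptional set. Tolksdorf \cite{To} had obtained $W^{2,2}$ estimates for $-1<\mu<\sqrt2-1$, and noted that the method misses the physical value $\mu=1$. Both papers use an integral identity from \cite{Gr}, which requires $\partial_iT_{\alpha j}\partial_jT_{\alpha i}$ to be positive. That requirement fails for $\mu=1$ and for general $A$. Theorem \ref{main} needs only the symmetry and positivity of the energy. To our knowledge, \eqref{Lip} is new even when $\mu=0$.
\end{remark}

We turn to the $L^p$ theory. For $g\in L^2(\partial\Omega)$ orthogonal to the constants (to the rigid motions, in the traction cases), \eqref{NP} has a solution, with uniquely determined stress, such that the nontangential maximal function $(T)^*$ belongs to $L^2(\partial\Omega)$. For $2\le p<\infty$, we call the $L^p$ Neumann problem \emph{solvable} if these solutions satisfy
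\begin{equation}\label{Lp}
\|(T)^*\|_{L^p(\partial\Omega)}\le C\|g\|_{L^p(\partial\Omega)}.
\end{equation}
For a vertex $v$, consider the complex solutions in the tangent cone at $v$ with $Tn=0$ and with $T$ square integrable near $v$. Let $\lambda(v)$ be the infimum of $\re\lambda$ over those $\lambda$ for which such a $T$ is nonzero and homogeneous of degree $\lambda-1$. Let $\Lambda=\inf_v\lambda(v)$, with $\Lambda=\infty$ if there is no vertex.

\begin{thm}\label{range}
In the setting of Theorem \ref{main}, we have $\Lambda>0$, and $\lambda(v)\ge1$ for every vertex $v\notin V$. Moreover, the following hold.
\begin{enumerate}
\item For $2\le p<\infty$, the $L^p$ Neumann problem is solvable if and only if $p(1-\Lambda)<2$.
\item The restriction $B(x_0,2r)\cap V=\emptyset$ may be dropped in \eqref{Lip} if $\lambda(v)>1$ for all $v\in V$. It may be dropped in \eqref{W22} if $\Lambda>1/2$.
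\end{enumerate}
\end{thm}

In particular, if $\Omega$ has no vertices, then \eqref{Lip}, \eqref{W22} and \eqref{Lp} hold without restriction for all of our systems, whatever the edges of $\Omega$ may be. For the problem studied in \cite{GS} we can also treat an explicit class of vertices.

\begin{thm}\label{stokes}
Consider the Stokes equations with $\mu=0$. Let $\omega_v\subset S^2$ be the cross section of the tangent cone at a vertex $v$. If the first nonzero Neumann eigenvalue of the Laplacian on $\omega_v$ exceeds $31/7$, then $\lambda(v)>1$. This is the case if the diameter of $\omega_v$ is at most $\pi/2$.

If every $v\in V$ satisfies this eigenvalue condition, then \eqref{Lip} holds at all boundary points, and the $L^p$ Neumann problem is uniquely solvable for all $1<p<\infty$.
\end{thm}

\begin{remark}
In a convex domain in $\R^3$, Geng and Shen \cite{GS} obtained the range $1<p<4+\e$ for $\mu=0$, and asked whether the upper bound is sharp. Related results in convex and semiconvex domains are due to Miao and Peng \cite{MP}. Theorem \ref{range} identifies the upper bound for each domain. Theorem \ref{stokes} shows that it is infinite for, among others, boxes, regular tetrahedra and octahedra, and all domains without vertices.

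We do not prove that $\Lambda\ge1$ for the Stokes equations in every convex domain. Our results settle the cones that are close to a wedge or a half-space, and the cones in Theorem \ref{stokes}. The cones in between remain open.
\end{remark}

For Laplace's equation with the Neumann condition in a convex domain, the $W^{2,2}$ estimate is classical \cite{Gr}. The gradient bound is due to Maz'ya \cite{Ma}, and solvability for all $1<p<\infty$ was proved in \cite{KiS,GS10}. Gradient bounds are also known for systems of Uhlenbeck type \cite{CM}. These proofs use differential inequalities for $|\nabla u|$, which general coupled systems do not satisfy.

For the systems (a)--(c) in Lipschitz domains, the $L^2$ theory may be found in \cite{FKV,DKV,KS,MW,GSS}. It does not extend beyond $p=2+\e$ in general. In polyhedra, regularity is governed by the homogeneous solutions at the edges and vertices \cite{KMR,MR}. Theorems \ref{main} and \ref{range} carry this principle over to arbitrary convex domains.

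We close with an outline of the proof of Theorem \ref{main}. Write the boundary locally as the graph of a convex function $\psi$. At each dyadic scale $r_k$ we approximate $T$ by a constant $S_k$, with error $E_k$. Since we have no bound for $\sum E_k$, a Campanato iteration does not control $S_k$. Instead, we pair $u$ with the Neumann matrix $N$ in the two-state conservation law of Chen and Shield \cite{CS}. Up to quadratic errors, the energy of $S_k$ then changes from one scale to the next by a multiple of
\begin{equation}\label{heur}
-\int_{|x'|\approx r_k}N^\alpha_\beta\,\nabla^2\psi(s_\alpha,s_\beta),
\end{equation}
where the $s_\alpha$ are the horizontal parts of the rows of $S_k$. (Kozlov and Maz'ya \cite{KM} described solutions near an almost flat boundary by an evolution across scales of a similar kind.)

The central observation is Theorem \ref{pos}: in a convex cone in $\R^3$, the symmetric part of $N$ is positive definite at every point. Thus \eqref{heur} is a damping term. Near a wedge, we show that the damping dominates the quadratic errors. This gives \eqref{Lip}, together with a bound for the total damping. Integrating that bound against the curvature measure $\Delta\psi$ gives \eqref{W22}.

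\section{Estimates in graph domains}

In this section we fix notation and collect some consequences of the $L^2$ theory. Repeated indices are summed.

A \emph{state} is a pair $(\xi,S)$ consisting of the gradient and the stress of a linear solution. The states form a linear space, and any two of them satisfy
\begin{equation}\label{recip}
S:\xi'=S':\xi,\qquad S:\xi\ge0.
\end{equation}
In the traction cases, $S$ ranges over the symmetric matrices and determines $\xi$ up to a skew matrix. Otherwise $S$ ranges over all matrices and determines $\xi$. We call these matrices $S$ \emph{admissible}. If $S:\xi=0$, then $\xi$ is zero (skew, in the traction cases) and $S$ is a pure pressure. Consequently,
\begin{equation}\label{coer}
|S|^2\le C\big(S:\xi+|Sz|^2\big)\qquad\text{for every unit vector }z\in\R^3.
\end{equation}

Fix $M>0$. Let $\cC$ be the set of convex functions $\psi$ on $\R^2$ with $\psi(0)=0$ and $|\nabla\psi|\le M$. With the distance
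$$\|\psi-\tilde\psi\|=\int_{\R^2}|\psi-\tilde\psi|\,e^{-|x'|}\,dx',$$
this is a compact metric space. Convergence in $\cC$ is locally uniform convergence, and it implies a.e.\ convergence of the gradients. Set $\psi_r(x')=\psi(rx')/r$, $B_r'=\{x'\in\R^2:|x'|<r\}$, and
$$\Omega_\psi=\{x_3>\psi(x')\},\qquad D_r=\{|x'|<r,\ 0<x_3-\psi(x')<r\}.$$
Functions on different graph domains are compared in the coordinates $(x',x_3-\psi(x'))$. Unless stated otherwise, constants depend only on $M$ and the system.

A \emph{solution in $D_r$ with data $g$} is a function $u\in H^1(D_r)$, with stress $T\in L^2(D_r)$, such that
$$\int_{D_r}T:\nabla\varphi=\int_{B_r'}g(x')\cdot\varphi(x',\psi(x'))\,dx'$$
for all $\varphi\in H^1(D_r)$ vanishing on the top and the side of $D_r$. It is \emph{free} if $g=0$. The divergences of these test functions fill $L^2(D_r)$, so a free solution satisfies $\|\phi\|_{L^2(D_r)}\le C\|\nabla u\|_{L^2(D_r)}$. With Korn's inequality, the usual cut-off and iteration argument then gives the Caccioppoli inequality
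\begin{equation}\label{cacc}
\int_{D_r}\big(|\nabla u|^2+|T|^2\big)\le\frac C{r^2}\int_{D_{2r}}|u|^2.
\end{equation}

We use the following known theorem. In a bounded Lipschitz domain with connected boundary, the variational solution of \eqref{NP} with $g\in L^2$ satisfies
$$\|(\nabla u)^*\|_{L^2}+\|(T)^*\|_{L^2}\le C\|g\|_{L^2},$$
after subtracting a rigid motion in the traction cases. Both $\nabla u$ and $T$ have nontangential limits a.e., and $C$ depends only on the system and the Lipschitz character. See \cite{KS} for (a), \cite{DKV,GSS} for (b), and \cite{FKV,DKV,MW} for (c).

\begin{lemma}\label{L2}
A solution in $D_{2r}$ with data $g\in L^2$ satisfies
\begin{equation}\label{rellich}
\fint_{B_r'}\sup_{0<t<r}|T(x',\psi(x')+t)|^2\,dx'+\Big(\fint_{D_r}|T|^3\Big)^{2/3}\le C\fint_{D_{2r}}|T|^2+C\fint_{B'_{2r}}|g|^2.
\end{equation}
The same holds with $|T|+|\nabla u|$ in place of $|T|$ on both sides. Moreover, there is $\alpha_0>0$ such that a free solution is $C^{\alpha_0}$ up to the graph, and
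\begin{equation}\label{holder}
\fint_{D_\rho}|T|^2\le C\Big(\frac r\rho\Big)^{2-2\alpha_0}\fint_{D_r}|T|^2\qquad\text{for }0<\rho<r.
\end{equation}
\end{lemma}

\begin{proof}
Apply the theorem just quoted in $D_t$ for a.e.\ $t\in(3r/2,2r)$. Use the inequality $\|F\|_{L^3(D_t)}\le C\|(F)^*\|_{L^2(\partial D_t)}$, and average in $t$. This gives \eqref{rellich}. When $g=0$, it is a weak reverse H\"older inequality, so the exponent $3$ improves to some $q>3$. The last statement follows with $\alpha_0=1-3/q$.
\end{proof}

\begin{lemma}\label{compact}
Let $\psi^j\to\psi$ in $\cC$. Let $u^j$ be solutions in the corresponding domains $D_1$, with stresses $T^j$ bounded in $L^2$ and data $g^j\to g$ in $L^2(B_1')$. Then a subsequence of $T^j$ converges in $L^2(D_\theta)$, for every $\theta<1$, to the stress of a solution with data $g$.
\end{lemma}

\begin{proof}
Normalize $u^j$ by the Poincar\'e and Korn inequalities. Since $\nabla\psi^j\to\nabla\psi$ boundedly and a.e., every weak limit is a solution with data $g$. The convergence is locally uniform in the interior. The $L^3$ bound in \eqref{rellich} excludes concentration at the graph.
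\end{proof}

Suppose now that $\Omega_\psi$ is a cone. Let $\cH\subset L^2(D_1)$ be the Hilbert space of stresses of complex free solutions. The dilations $U_tT=T(e^{-t}\,\cdot)$ form a strongly continuous semigroup on $\cH$, which is compact for $t>0$ by Lemma \ref{compact}. The eigenvectors of its generator are the stresses that are homogeneous of some degree $\lambda-1$. We call $\lambda$ the \emph{exponent}. By \eqref{holder},
\begin{equation}\label{alpha}
\re\lambda\ge\alpha_0>0.
\end{equation}
The spectral theory of compact semigroups \cite[Section V.3]{EN} gives, for each $\beta\in\R$, an invariant splitting $\cH=\cH_\beta\oplus\cH^\beta$. The space $\cH_\beta$ is finite-dimensional and is spanned by the generalized eigenvectors with $\re\lambda\le\beta$. For some $\beta'>\beta$,
\begin{equation}\label{split}
\|U_t|_{\cH^\beta}\|\le Ce^{-(\beta'-1)t}.
\end{equation}
Here $C$ and $\beta'$ depend on the cone and on $\beta$.

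\section{Positivity of the Neumann matrix}

The purpose of this section is to prove Theorem \ref{pos} below. We first recall the construction of the Neumann matrix with pole at the origin. It follows the usual scheme; see \cite{CK}.

\begin{lemma}\label{neumann}
Let $\psi\in\cC$ and $b\in\R^m$. There is a unique solution $N^b$ in $\Omega_\psi$, with stress $\Sigma^b$, such that
\begin{gather}
\int_{\Omega_\psi}\Sigma^b:\nabla\varphi=b\cdot\varphi(0)\qquad\text{for all Lipschitz }\varphi\text{ with bounded support},\label{Neq}\\
|N^b(x)|\le\frac{C|b|}{|x|},\qquad\int_{\Omega_\psi\setminus D_r}\big(|\nabla N^b|^2+|\Sigma^b|^2\big)\le\frac{C|b|^2}r\quad\text{for all } r>0.\label{Nbd}
\end{gather}
If $\psi^j\to\psi$ in $\cC$, the corresponding functions converge locally uniformly away from the origin, up to the boundary.
\end{lemma}

\begin{proof}
The variational Neumann problem is uniquely solvable in $Y=\{v\in L^6(\Omega_\psi):\nabla v\in L^2\}$. Let $N_\rho\in Y$ correspond to the functional $\varphi\mapsto b\cdot\fint_{D_\rho}\varphi$. Let $v\in Y$ correspond to $\varphi\mapsto\int F:\nabla\varphi$, where $F\in L^2$ vanishes in $D_r$. For $\rho<r/2$, \eqref{recip} and Lemma \ref{L2} give
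$$\Big|\int F:\nabla N_\rho\Big|=\Big|b\cdot\fint_{D_\rho}v\Big|\le C|b|r^{-1/2}\|F\|_{L^2}.$$
Hence $\|\nabla N_\rho\|_{L^2(\Omega_\psi\setminus D_r)}\le C|b|r^{-1/2}$. For $\rho\ge r/2$ this is the energy estimate. The pressure estimate, Sobolev's inequality and Lemma \ref{L2} now allow us to let $\rho\to0$ and obtain \eqref{Neq}--\eqref{Nbd}.

For uniqueness, let $F\in C_0^\infty(\Omega_\psi)$, and let $\zeta$ cut off the regions $|x|<\rho$ and $|x|>R$. Test the equation for $v$ with $\zeta N^b$, test \eqref{Neq} with $\zeta v$, and subtract. By \eqref{Nbd} and Lemma \ref{L2},
$$\int F:\nabla N^b=b\cdot v(0)+O(\rho^{\alpha_0})+O(R^{-1/2}).$$
This determines $N^b$. The last assertion follows from uniqueness and the uniform H\"older estimate.
\end{proof}

By uniqueness, $N^b$ is linear in $b$, and the function associated with $\psi_r$ is $rN^b(rx)$. In particular, $N^b$ is homogeneous of degree $-1$ in a cone. We write $N^\alpha$ and $\Sigma^\alpha$ when $b$ is the $\alpha$-th basis vector.

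\begin{thm}\label{pos}
Suppose that $K=\Omega_\psi$ is a convex cone. Then
\begin{equation}\label{posest}
b\cdot N^b(z)\ge c\,\frac{|b|^2}{|z|}\qquad\text{for all }z\in\overline K\setminus\{0\}\text{ and }b\in\R^m,
\end{equation}
where $c>0$ depends only on the system.
\end{thm}

For boundary points of an elastic half-space, \eqref{posest} is classical; see \cite{BL}. The proof below applies a Rellich identity to a primitive of $N^b$ in the direction $z$. Kozlov and Maz'ya used derivatives in a direction of translation to locate exponents in cones; see \cite[Chapters 11 and 12]{KMR}.

\begin{proof}
By continuity and homogeneity, we may assume that $z$ is an interior point and $|z|=1$. Write $N=N^b$ and $\Sigma=\Sigma^b$, and define
$$v(x)=\int_0^\infty\big(N(x+tz)-N(z+tz)\big)\,dt,\qquad S(x)=\int_0^\infty\Sigma(x+tz)\,dt.$$
By interior estimates, both integrands are $O(t^{-2})$. By Minkowski's inequality, $\nabla v$ and $S$ are square integrable on $K\cap\{1<|x|<2\}$. They are homogeneous of degree $-1$, and $(\nabla v(x),S(x))$ is a state for each $x$. Euler's relation for $N$ gives
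$$(x\cdot\nabla)v(x)=-\int_0^\infty\frac d{dt}\big(tN(x+tz)\big)\,dt=-N(z),$$
so that $v(2x)-v(x)=-N(z)\log2$.

Let $\chi\in C_0^\infty(\R^3)$ equal $1$ near the origin, and put $\zeta(x)=\chi(x/2)-\chi(x)$. By \eqref{Neq}, $\int_K\Sigma\nabla\chi=b$. Testing the equation for $N$ with $\zeta v$ and using homogeneity, we obtain
\begin{equation}\label{pos1}
\int_K\zeta\,\Sigma:\nabla v=-\int_Kv\cdot\Sigma\nabla\zeta=-\int_K\big(v(2x)-v(x)\big)\cdot\Sigma\nabla\chi=b\cdot N(z)\log2.
\end{equation}

For $y\in z^\perp$, the line $y+\R z$ meets $K$ in a half-line. Let $x(y)$ be its endpoint. Put $G=\{y\in z^\perp:1<|y|<2\}$ and $Z=K\cap(G+\R z)$. The function $\Sigma:\nabla v$ is homogeneous of degree $-3$, and the dyadic dilates of $Z$ tile $K$ up to a null set. Since $\sum_j\zeta(2^jx)=1$, the left side of \eqref{pos1} equals $\int_Z\Sigma:\nabla v$. On the other hand, \eqref{recip} shows that $\partial_z(S:\nabla v)=-2\,\Sigma:\nabla v$. Integrating along the half-lines gives
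\begin{equation}\label{pos2}
(2\log2)\,b\cdot N(z)=\int_G(S:\nabla v)(x(y))\,dy.
\end{equation}

It remains to bound the right side from below. Choose a smooth $\varphi$, constant in the direction $z$, with $\varphi=b$ for $|y|\le1$, $\varphi=0$ for $|y|\ge2$, and $|\nabla\varphi|\le C|b|$. In case (c) we also arrange that $\dv\varphi=0$, by cutting off a stream function in the plane $z^\perp$. Then $|S:\nabla\varphi|\le C|b|(S:\nabla v)^{1/2}$ in all cases. We may use $\varphi$ in \eqref{Neq}, since by \eqref{Nbd} a truncation at $|x|\approx R$ produces an error $O(1/R)$. Therefore
$$|b|^2=\int_Z\Sigma:\nabla\varphi=\int_GS(x(y)):\nabla\varphi(y)\,dy\le C|b|\Big(\int_G(S:\nabla v)(x(y))\,dy\Big)^{1/2}.$$
Together with \eqref{pos2}, this proves \eqref{posest}.
\end{proof}

\section{Solutions in a wedge}

Let $\cW\subset\cC$ be the compact set of those $\psi$ for which $\Omega_\psi$ is a cone invariant under translations along some line. Such a cone is a half-space or a wedge of opening less than $\pi$. In this section we prove the following.

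\begin{thm}\label{wedge}
Suppose that $\Omega_\psi$ is a wedge of opening less than $\pi$. There are $C,\delta>0$, depending on the wedge, with the following property. For each free solution in $D_1$ there is a constant admissible $S$, with $Sn=0$ on both faces, such that
$$\fint_{D_\theta}|T-S|^2\le C\theta^{\delta}\fint_{D_1}|T|^2\qquad\text{for }0<\theta<1.$$
\end{thm}

Let $e$ be a unit vector along the edge. We first treat solutions that do not depend on the edge variable. Results of this type are known for many systems \cite[Chapters 8 and 12]{KMR}. We give a proof that covers (a)--(c) together. It uses Stroh's first-order formulation \cite{St} and a numerical range argument of the kind found in \cite{Ts}.

\begin{lemma}\label{plane}
Let $u$ be a free solution in the wedge with $\partial_eu=0$. If $T$ is homogeneous of degree $\lambda-1$ and $0<\re\lambda\le1$, then $T=0$.
\end{lemma}

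\begin{proof}
The cross section of the wedge is $\{y_1p+y_2q:y_1,y_2>0\}\subset e^\perp$ for some vectors $p,q$. We orient $e^\perp$ so that $\det(p,q)>0$, and write $z^\perp$ for the rotation of $z$ through $\pi/2$.

\emph{Step 1: a first-order system.} The states with $\xi e=0$ form a space of dimension $2m$. For such a state and $z\in e^\perp$, put $w(z)=(\xi z,Sz^\perp)\in\R^{2m}$. If $z\ne0$ and $w(z)=0$, then $S:\xi=0$, so $S=0$ by \eqref{coer}. Also $\xi=0$, since a skew matrix cannot have rank one. Thus the map from states to $w(z)$ is bijective. The relation $\cN w(p)=w(q)$ therefore defines a real matrix $\cN$ with no real eigenvalue.

On $\mathbb C^{2m}$ use the Hermitian form $\langle(a,b),(a',b')\rangle=a\cdot\overline{b'}+b\cdot\overline{a'}$. The subspace $L=\mathbb C^m\times\{0\}$ is its own orthogonal complement. By \eqref{recip} and the identity
$$\xi q\cdot S'p^\perp-\xi p\cdot S'q^\perp=\det(p,q)\,S':\xi,$$
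the matrix $\cN$ is self-adjoint for this form.

For $c\in L$ and $t\in\R$, let $(\xi_t,S_t)$ be the complex state with $w(q+tp)=c$. The same identity gives
$$f_c(t):=\langle(\cN+t)^{-1}c,c\rangle=\det(p,q)\,S_t:\overline{\xi_t}\ge0.$$
If the rational function $f_c$ vanishes identically, then each $\xi_t$ is zero or skew. In the skew case the first component of $c$ is orthogonal to $e$ and to every $q+tp$. In either case $c=0$. The integral formula for fractional powers now shows that
\begin{equation}\label{frac}
\langle\cN^\gamma c,c\rangle=-\frac{\sin\pi\gamma}\pi\int_0^\infty t^\gamma f_c(t)\,dt<0\qquad\text{for }0<\gamma<1,\ c\in L\setminus\{0\}.
\end{equation}
In particular, $\langle\cN c,c\rangle\le0$ on $L$. The null space of this form is $L_0=L\cap\cN^{-1}L$. It corresponds to the states with $S=0$ and $\xi e=0$, so $\dim L_0\le1$.

Let $P_\pm$ be the spectral projections of $\cN$ for the upper and lower half-planes. They have rank $m$ and are adjoint to each other. If $c\in L$ lies in the range of $P_+$ or of $P_-$, then $f_c\equiv0$, so $c=0$. Hence $P_+$ maps $L$ bijectively onto the range of $P_+$.

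\emph{Step 2: the homogeneous solution.} Since $\dv T=0$, there is a function $\Psi$ with $\partial_z\Psi=Tz^\perp$ for all $z\in e^\perp$. The function $W=(u,\Psi)$ is smooth up to the open sides and satisfies $\partial_qW=\cN\partial_pW$. Its second derivatives are linear functions of $\nabla T$, so they are homogeneous of degree $\lambda-2$. By Euler's relation,
$$\partial_p^2W=(y_1+y_2\cN)^{\lambda-2}c$$
for some $c$. The boundary conditions say that $\partial_pW\in L$ for $y_2=0$ and $\partial_qW\in L$ for $y_1=0$. Hence $c\in L$ and $\cN^\lambda c\in L$.

It suffices to show that $c=0$. Indeed, $T$ is then constant with $Tp^\perp=Tq^\perp=0$, so $T:\overline{\nabla u}=0$, and $T=0$ by \eqref{coer}.

Write $\lambda=\gamma+i\tau$, and choose $c'\in L$ with $P_+c'=\cN^{i\tau}P_+c$. Then
$$0=\langle\cN^\lambda c,c'\rangle=\langle\cN^\gamma P_+c',c'\rangle+\langle c,\cN^\gamma P_+c\rangle.$$
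Taking real parts gives $\langle\cN^\gamma c',c'\rangle+\langle\cN^\gamma c,c\rangle=0$. If $\gamma<1$, then $c=0$ by \eqref{frac}. If $\gamma=1$, then $c,c'\in L_0$.

Suppose that $\gamma=1$ and $\tau\ne0$. The vectors $\cN^\lambda c$ and $\cN c'$ lie in $L$ and have the same image under $P_+$. Thus $\cN^{i\tau}c=c'$, which is a multiple of $c$. The eigenvalues of $\cN^{i\tau}$ on the ranges of $P_+$ and $P_-$ have moduli on opposite sides of $1$. So $c$ lies in one of these ranges, and $c=0$.

Finally, let $\lambda=1$. Then $\partial_pW=\log(y_1+y_2\cN)c+c_1$, where $c_1\in L$ and $\cN(\log\cN)c+\cN c_1\in L$. Since $\cN c\in L$, pairing with $c$ gives $\langle\cN(\log\cN)c,c\rangle=0$. But dividing \eqref{frac} by $\gamma-1$ and letting $\gamma\to1$ shows that this quantity equals $\int_0^\infty tf_c(t)\,dt$. Hence $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wedge}]
By \eqref{split}, it is enough to show that $\cH_1$ consists of constants. Let $T$ be a generalized eigenvector with exponent $\lambda$, where $\re\lambda\le1$. It extends to the whole wedge as a sum of homogeneous terms multiplied by powers of $\log|x|$.

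By \eqref{cacc} for difference quotients, $\partial_eu$ is a free solution. Its stress is a generalized eigenvector with exponent $\lambda-1$, so it vanishes by \eqref{alpha}. Thus $\nabla\partial_eu$ is constant. Since $|\nabla^2u|\le C|\nabla T|\to0$ at infinity along interior rays, $\partial_eu$ is a constant vector $a$.

There is a state with $\xi e=a$ and $Sz=0$ for all $z\perp e$. Outside the traction cases, take $S=b\otimes e$; the map $b\mapsto\xi e$ is invertible, because $b\cdot\xi e=S:\xi>0$ for $b\neq0$ by \eqref{coer}. In the traction cases, take $S$ to be a multiple of $e\otimes e$ to match $a\cdot e$, and then add a skew matrix to $\xi$.

Consequently, $\cH_1$ is spanned by constants and by the subspace of its elements that are stresses of solutions with $\partial_eu=0$. This subspace is finite-dimensional and invariant. By Lemma \ref{plane} it contains no eigenvector, so it is trivial.
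\end{proof}

\section{Lipschitz and $W^{2,2}$ estimates}

In this section we prove Theorem \ref{main}. We deduce it from the following local result.

\begin{thm}\label{local}
There is $\e>0$, depending only on $M$ and the system, with the following property. Suppose that $\psi\in\cC$ and
\begin{equation}\label{cyl}
|e\cdot(\nabla\psi,-1)|\le\e\quad\text{a.e., for some unit vector }e\in\R^3.
\end{equation}
Then every free solution in $D_4$ satisfies
$$\sup_{D_{1/2}}|T|^2+\int_{D_{1/2}}|\nabla T|^2\le C\int_{D_4}|T|^2.$$
\end{thm}

For an admissible $S$, write its rows as $(s_\alpha,S_{\alpha3})$ with $s_\alpha\in\R^2$, and put
$$g_S=S(\nabla\psi,-1)^t,\qquad\nu=\Delta\psi,\qquad\nu_S=\sum_\alpha\nabla^2\psi(s_\alpha,s_\alpha).$$
Thus $g_S$ is the Neumann data of the constant stress $S$. The measures $\nu$ and $\nu_S$ are nonnegative, and
\begin{equation}\label{meas}
\nu(B_r')\le Cr,\qquad\nu_S\le\tfrac32\nu_{S'}+3|S-S'|^2\nu.
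\end{equation}

Let $u$ be a free solution, and let $r_k=2^{-k}$. Define
$$H_k^2=\fint_{D_{r_k}}|T|^2,\qquad E_k^2=\min_S\Big(\fint_{D_{r_k}}|T-S|^2+\fint_{B'_{r_k}}|g_S|^2\Big),$$
where $S$ ranges over the admissible matrices. Let $S_k$ be the minimizer, and set
$$\kappa_k=r_k^{-1}\nu(B'_{2r_k}),\qquad Q_k=r_k^{-1}\nu_{S_k}(B'_{2r_k}).$$
The following are immediate:
\begin{equation}\label{triv}
H_k\approx|S_k|+E_k,\quad H_{k+1}\le CH_k,\quad E_{k+1}+|S_{k+1}-S_k|\le CE_k,\quad Q_k\le C|S_k|^2.
\end{equation}

\subsection{Decay of the excess}

\begin{lemma}\label{geom}
For every Borel set $G\subset\R^2$, we have $|\nabla g_S|(G)\le(\nu(G)\nu_S(G))^{1/2}$. Moreover,
\begin{equation}\label{osc}
\osc_{B'_{r_k}}g_{S_k}\le C(\kappa_kQ_k)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from the Cauchy inequality, since $|Ps|^2\le(\operatorname{tr}P)(Ps\cdot s)$ for a nonnegative symmetric matrix $P$.

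For the second, rescale to $k=0$ and consider one component $f$ of $g_{S_0}$. Rotate so that the corresponding $s_\alpha$ points along the positive $x_1$-axis. By convexity, $f$ is nondecreasing in $x_1$. Hence
$$f_-(x_2)\le f(x')\le f_+(x_2)\qquad\text{a.e.\ in }B_1',$$
where $f_\pm(x_2)$ is the average of $f(\cdot,x_2)$ over $1<\pm x_1<3/2$. The variation of $f_\pm$ on $(-1,1)$ is at most $2|\nabla f|(B_2')$. By Poincar\'e's inequality, the means of $f_+$ and $f_-$ differ by at most $C|\nabla f|(B_2')$. Now apply the first claim.
\end{proof}

\begin{lemma}\label{flat}
There is an integer $n_0\ge1$ such that, for every $\psi\in\cC$,
\begin{equation}\label{flatest}
E_{k+n_0}^2\le2^{-3n_0/2}E_k^2+C\kappa_k(Q_k+E_k^2).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $k=0$ and $E_0=1$. Fix $n_0$, and suppose that \eqref{flatest} fails along a sequence $\psi^j,u^j$ with $C=j$. Since $E_{n_0}$ is bounded, both $\kappa_0$ and $\kappa_0Q_0$ tend to zero. After passing to a subsequence, $\psi^j$ converges to a function that is linear in $B_2'$. By \eqref{osc}, $g_{S_0^j}$ converges uniformly in $B_1'$ to a constant $g$ with $|g|\le1$.

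By Lemma \ref{compact}, $T^j-S_0^j$ converges to the stress $T'$ of a solution with constant data $-g$ on a flat boundary. Hence $|\nabla T'|\le C$ in $D_{1/2}$, and the constant $S'=T'(0)$ has data $-g$. Using $S_0^j+S'$ as a competitor gives $\limsup E_{n_0}^2\le C2^{-2n_0}$, with $C$ independent of $n_0$. This is a contradiction if $n_0$ is large.
\end{proof}

\begin{lemma}\label{decay}
For each $\psi^0\in\cW$ there is an integer $n_1\ge1$ with the following property. For every $\eta>0$, there is a neighborhood $\mathcal U$ of $\psi^0$ in $\cC$ such that
\begin{equation}\label{decayest}
E_{k+n_1}^2\le\tfrac12E_k^2+\eta Q_k\qquad\text{whenever }\psi_{r_k}\in\mathcal U.
\end{equation}
\end{lemma}

\begin{proof}
If $\psi^0$ is linear, then $\kappa_k$ is small when $\psi_{r_k}$ is near $\psi^0$, and Lemma \ref{flat} applies.

Otherwise, $(\nabla\psi^0,-1)$ takes two linearly independent values $z^\pm$ on the two sides of a line $\ell$. Take $k=0$, and fix $n_1$ and $\eta$. Suppose that \eqref{decayest} fails along a sequence $\psi^j\to\psi^0$, with $E_0=1$. Then $Q_0$ is bounded. By \eqref{osc}, the functions $g^j=g_{S_0^j}$ are uniformly bounded in $B_1'$.

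The measures $\Delta\psi^j$ tend to zero on compact sets disjoint from $\ell$. By Lemma \ref{geom}, so do the measures $|\nabla g^j|$ in $B_1'$. Hence a subsequence of $g^j$ converges in $L^2(B_1')$ to a function with constant values $g^\pm$ on the two sides of $\ell$, and $|g^\pm|\le\sqrt2$.

There is an admissible $S'$ with $S'z^\pm=g^\pm$ and $|S'|\le C(\psi^0)$. In the traction cases this requires $g^+\cdot z^-=g^-\cdot z^+$. That relation follows by passing to the limit in
$$g^j(x')\cdot(\nabla\psi^j(y'),-1)=g^j(y')\cdot(\nabla\psi^j(x'),-1),$$
which holds because $S_0^j$ is symmetric.

By Lemma \ref{compact}, $T^j-S_0^j+S'$ converges to the stress of a free solution in the wedge, with norm at most $C(\psi^0)$. Let $S$ be the constant that Theorem \ref{wedge} assigns to it. Using $S_0^j-S'+S$ as a competitor gives $\limsup E_{n_1}^2\le C(\psi^0)2^{-n_1\delta}$. This is a contradiction for some $n_1$ that depends on $\psi^0$ but not on $\eta$.
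\end{proof}

\subsection{The damping estimate}

By Lemma \ref{neumann} and Theorem \ref{pos}, there exist $c_1>0$ and a neighborhood $\mathcal U_0$ of $\cW$ in $\cC$ such that, whenever $\psi_{r_k}\in\mathcal U_0$,
\begin{equation}\label{posk}
b\cdot N^b(x',\psi(x'))\ge c_1r_k^{-1}|b|^2\qquad\text{for }r_k/8\le|x'|\le r_k/2.
\end{equation}

\begin{lemma}\label{damp}
Let $u$ be a free solution in $D_{r_i}$. If $\psi_{r_k}\in\mathcal U_0$ for $i\le k\le l$, then
\begin{equation}\label{dampest}
H_l^2+\sum_{k=i}^lQ_k\le C_1\Big(H_i^2+\sum_{k=i}^lE_k^2\Big),
\end{equation}
where $C_1$ depends only on $M$ and the system.
\end{lemma}

\begin{proof}
Let $h$ be smooth and nonincreasing, with $h=1$ on $[0,1/4]$ and $h=0$ on $[1/2,\infty)$. Put
$$\chi_k(x)=h\Big(\frac{|x'|}{r_k}\Big)h\Big(\frac{x_3-\psi(x')}{r_k}\Big),\qquad\zeta_k=\chi_k-\chi_{k+1}\ge0.$$
In integrals over $\R^2$, functions are restricted to the graph and regarded as functions of $x'$. Their gradient in $x'$ is denoted by $\nabla'$. By Korn's inequality, we can choose states $(\xi_k,S_k)$ with $\fint_{D_{r_k}}|\nabla u-\xi_k|^2\le CE_k^2$.

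\emph{Step 1: a conservation law.} For an admissible $R$, define a vector field $X[R]$ by
$$X[R]_q=R_{\alpha j}\Big(\partial_ju_\beta\,\Sigma^\alpha_{\beta q}+\partial_jN^\alpha_\beta\,T_{\beta q}-\delta_{jq}\,T:\nabla N^\alpha\Big).$$
Its divergence is $R_{\alpha j}(\Sigma^\alpha:\nabla\partial_ju-\partial_jT:\nabla N^\alpha)$, which vanishes by \eqref{recip}. Away from the origin, $Tn=\Sigma^\alpha n=0$ on the graph. The divergence theorem therefore gives
\begin{equation}\label{flux}
\int_{\Omega_\psi}X[R]\cdot\nabla\zeta_k=-\int_{\R^2}\zeta_k\,(g_R)_\alpha\,T:\nabla N^\alpha\,dx'.
\end{equation}
To justify this, apply the theorem above the graph of $\psi+t$ and let $t\to0$, using Lemma \ref{L2}.

Define
\begin{align*}
G_k(R,S)&=\int_{\R^2}(g_R)_\alpha\,N^\alpha_\beta\,s_\beta\cdot\nabla'\chi_k\,dx',\\
J_k(R)&=\int_{\Omega_\psi}X[R]\cdot\nabla\chi_k-G_k(R,S_k).
\end{align*}
We claim that
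\begin{equation}\label{J}
|J_k(R)-R:\xi_k|\le C|R|E_k.
\end{equation}
By \eqref{Nbd}, replacing $(\nabla u,T)$ with $(\xi_k,S_k)$ in $X[R]$ changes the integral by $O(|R|E_k)$. After this replacement, the first term of $X[R]$ contributes $R:\xi_k$, by \eqref{Neq}. The other two contribute
$$R_{\alpha j}(S_k)_{\beta q}\int_{\Omega_\psi}\big(\partial_jN_\beta^\alpha\,\partial_q\chi_k-\partial_qN^\alpha_\beta\,\partial_j\chi_k\big)
=G_k(R,S_k)-\int_{\R^2}(g_{S_k})_\beta\,N^\alpha_\beta\,R_{\alpha j}\partial_j\chi_k\,dx',$$
after an integration by parts. The last integral is $O(|R|E_k)$. This proves \eqref{J}.

\emph{Step 2: the change across one scale.} Write $S=S_k$ and $g=g_S$. By \eqref{triv}, $G_{k+1}(S,S_{k+1}-S)=O(E_k^2)$. Hence \eqref{flux} gives
$$J_{k+1}(S)-J_k(S)=\int_{\R^2}g_\alpha\Big(\zeta_k\,T:\nabla N^\alpha+N^\alpha_\beta\,s_\beta\cdot\nabla'\zeta_k\Big)dx'+O(E_k^2).$$
We replace $T$ in this integral with $S+g\otimes e_3$. To bound the error, apply Lemma \ref{L2} to $u-\xi_kx$, which has data $-g$, and to $N^\alpha$. With \eqref{osc}, the error is at most
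$$CE_k\|g\|_{L^\infty(B'_{r_k})}\le CE_k\big(E_k+Q_k^{1/2}\big).$$

The rows of $S+g\otimes e_3$ are the tangent vectors $(s_\beta,s_\beta\cdot\nabla\psi)$. Thus $(S+g\otimes e_3):\nabla N^\alpha=s_\beta\cdot\nabla'N_\beta^\alpha$, and the integral becomes
$$\int_{\R^2}g_\alpha\,s_\beta\cdot\nabla'(\zeta_kN^\alpha_\beta)\,dx'=-\int_{\R^2}\zeta_kN^\alpha_\beta\,d\big[\nabla^2\psi(s_\alpha,s_\beta)\big].$$
The integration by parts is legitimate because $\zeta_kN^\alpha_\beta$ is continuous, compactly supported and in $H^1(\R^2)$. The matrix of measures on the right is symmetric and nonnegative. By \eqref{posk},
\begin{equation}\label{step}
J_{k+1}(S_k)-J_k(S_k)\le-c_1d_k+CE_k\big(E_k+Q_k^{1/2}\big),\qquad d_k:=r_k^{-1}\int\zeta_k\,d\nu_{S_k}.
\end{equation}

\emph{Step 3: summation.} Let $F_k=2J_k(S_k)-S_k:\xi_k$. With $R=S_{k+1}-S_k$, \eqref{recip} gives
$$F_{k+1}-F_k=2\big(J_{k+1}(S_k)-J_k(S_k)\big)+2\big(J_{k+1}(R)-R:\xi_{k+1}\big)+R:(\xi_{k+1}-\xi_k).$$
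The last two terms are $O(E_k^2)$, by \eqref{J} and \eqref{triv}. Also, \eqref{J} and \eqref{coer} show that $F_i\le CH_i^2$ and $F_l\ge c|S_l|^2-CE_l^2$. Summing \eqref{step}, we obtain
\begin{equation}\label{sum1}
|S_l|^2+\sum_{k=i}^{l-1}d_k\le CH_i^2+C\sum_{k=i}^lE_k\big(E_k+Q_k^{1/2}\big).
\end{equation}

It remains to pass from annuli to discs. Let $Q_k'=r_k^{-1}\int\chi_k\,d\nu_{S_k}$. By \eqref{meas} and \eqref{triv},
$$Q_k'\le d_k+\tfrac34Q'_{k+1}+CE_k^2,\qquad Q_l'\le C|S_l|^2,\qquad Q_{k+3}\le C(Q_k'+E_k^2).$$
It follows that
\begin{equation}\label{sum2}
\sum_{k=i}^lQ_k\le CH_i^2+C|S_l|^2+C\sum_{k=i}^{l-1}(d_k+E_k^2).
\end{equation}
Now \eqref{dampest} follows from \eqref{sum1}, \eqref{sum2} and the Cauchy inequality.
\end{proof}

\subsection{The proofs of Theorems \ref{local} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{local}]
\emph{Step 1: scales close to one wedge.} Given $\psi^0\in\cW$, apply Lemma \ref{decay} with $\eta=1/(4C_1)$, and shrink $\mathcal U$ so that $\mathcal U\subset\mathcal U_0$. Suppose that $\psi_{r_k}\in\mathcal U$ for $i\le k\le l$. Summing \eqref{decayest} gives
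$$\sum_{k=i}^lE_k^2\le C(\psi^0)H_i^2+2\eta\sum_{k=i}^lQ_k.$$
Combining this with \eqref{dampest}, we find that
\begin{equation}\label{block}
H_l^2+\sum_{k=i}^l(Q_k+E_k^2)\le C(\psi^0)H_i^2.
\end{equation}
Since $\cW$ is compact, there is $\delta>0$ such that \eqref{block} holds with a uniform constant whenever all the $\psi_{r_k}$, $i\le k\le l$, lie within $2\delta$ of a single element of $\cW$.

\emph{Step 2: all scales.} We count scales by monotonicity, as in \cite{CN}. By convexity, $\psi_r$ is pointwise nondecreasing in $r$. In particular, $\psi=\psi_{1/2}$ implies that $\Omega_\psi$ is a cone. By the compactness of $\cC$, we may choose $\e\in(0,\delta)$ so that \eqref{cyl} and $\|\psi-\psi_{1/2}\|\le\e$ together imply $\dist(\psi,\cW)<\delta$.

Monotonicity also gives $\sum_k\|\psi_{r_k}-\psi_{r_{k+1}}\|\le C$. Hence the nonnegative integers split into at most $1+C/\e$ intervals, on each of which the $\psi_{r_k}$ are within $\e$ of one another. Condition \eqref{cyl} is invariant under dilations. So Step 1 applies to each interval with at least two elements. We use \eqref{triv} for the remaining intervals, and to pass from one interval to the next. The result is
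\begin{equation}\label{all}
\sup_{k\ge0}H_k^2+\sum_{k\ge0}(Q_k+E_k^2)\le CH_0^2.
\end{equation}

Condition \eqref{cyl} is also invariant under translations. Thus \eqref{all} holds for the quantities $H_k(y')$, $E_k(y')$ and $Q_k(y')$ centered at $(y',\psi(y'))$, for every $|y'|<2$. For $r_k/4\le t\le r_k/2$, interior estimates give
\begin{equation}\label{int}
|T(y',\psi(y')+t)|\le CH_k(y'),\qquad|\nabla T(y',\psi(y')+t)|\le Cr_k^{-1}E_k(y').
\end{equation}
The first inequality yields the bound for $\sup|T|$.

\emph{Step 3: second derivatives.} Let $a_k=r_k^{-1}\int_{B_1'}E_k(z')^2\,dz'$. By \eqref{int}, $\int_{D_{1/2}}|\nabla T|^2\le C\sum_ka_k$. If $k\ge2$ and $|z'-y'|<2r_k$, then the definitions and \eqref{meas} show that
$$Q_k(z')+E_k(z')^2\le C\big(Q_{k-2}(y')+E_{k-2}(y')^2\big).$$
We integrate \eqref{flatest} in $z'$, recall that $\kappa_k(z')=r_k^{-1}\nu(z'+B'_{2r_k})$, and use Fubini's theorem. This gives
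$$a_{k+n_0}\le2^{-n_0/2}a_k+C\int_{B_2'}\big(Q_{k-2}(y')+E_{k-2}(y')^2\big)\,d\nu(y').$$
Summing in $k$, and using \eqref{all} and $\nu(B_2')\le C$, we obtain $\sum_ka_k\le C\int_{D_4}|T|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Near each boundary point, in a neighborhood of fixed size, $\Omega$ is the region above a convex graph with Lipschitz constant at most $M=M(\Omega)$. Take $\e$ from Theorem \ref{local}, and put $\e'=\min(\e,1)/\sqrt{1+M^2}$.

Call a ball centered on $\partial\Omega$ \emph{good} if there is a unit vector $e$ with $|e\cdot n|\le\e'$ a.e.\ on the part of $\partial\Omega$ in the ball. In a small good ball, restrict the graph function to a disc of comparable radius. Then extend it to $\R^2$ as the supremum of its tangent planes. The extension satisfies \eqref{cyl}, since \eqref{cyl} is a convex condition on $\nabla\psi$. Thus Theorem \ref{local} applies in good balls.

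Let $V$ be the closed set of boundary points that are not centers of good balls. If $x$ is not a vertex, all supporting normals at $x$ are orthogonal to some unit vector. By the upper semicontinuity of the normals, $x\notin V$.

Next, let $v\in\partial\Omega$ be arbitrary, and place it at the origin. Since $\psi_r$ converges locally uniformly to a homogeneous function as $r\to0$,
$$0\le y'\cdot\nabla\psi(y')-\psi(y')\le\psi(2y')-2\psi(y')=o(|y'|).$$
That is, $n(y)\cdot(y-v)=o(|y-v|)$. It follows that $B(x,\e'|x-v|/4)$ is good, with $e=(x-v)/|x-v|$, for all boundary points $x\ne v$ near $v$. Hence $V$ has no accumulation point, and so it is finite.

By the same fact and compactness, there is $c>0$ such that $B(x,c\min\{1,\dist(x,V)\})$ is good for all $x\in\partial\Omega\setminus V$. We now obtain \eqref{Lip} and \eqref{W22} by covering $D(x_0,r)$ with balls of radius $c'r$, and using Theorem \ref{local} or interior estimates in each of them.
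\end{proof}

\section{Nontangential-maximal-function estimates}

In this section we prove Theorem \ref{range}. The next lemma describes solutions near the exceptional vertices.

\begin{lemma}\label{vertex}
Let $v\in V$ and $\beta<\lambda(v)$. Let $r$ be small, and let $u$ be a solution in $D(v,r)$ with $Tn=0$ on $I(v,r)$. For $0<\rho<r/4$, the set $G_\rho=D(v,\rho)\setminus D(v,\rho/2)$ satisfies
\begin{equation}\label{vertexest}
\sup_{G_\rho}|T|^2+\frac1\rho\int_{G_\rho}|\nabla T|^2\le C\Big(\frac\rho r\Big)^{2\beta-2}\fint_{D(v,r)}|T|^2,
\end{equation}
where $C$ depends on $\Omega$, $\beta$ and the system.
\end{lemma}

\begin{proof}
Place $v$ at the origin. For the tangent cone we have $\cH_\beta=\{0\}$. By \eqref{split} and Lemma \ref{compact}, there is $\theta\in(0,1)$ such that all free solutions satisfy
$$\fint_{D_{\theta t}}|T|^2\le\theta^{2\beta-2}\fint_{D_t}|T|^2$$
when $t$ is sufficiently small. Iterate this inequality, and apply Theorem \ref{main} and interior estimates on balls covering $G_\rho$.
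\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
If a vertex is not in $V$, its tangent cone satisfies \eqref{cyl}. By Theorem \ref{local}, homogeneous stresses in that cone are bounded near the origin, so $\lambda(v)\ge1$. The inequality $\Lambda>0$ follows from \eqref{alpha}. Part 2 follows from Theorem \ref{main} and from \eqref{vertexest} for dyadic $\rho$, with $\beta=1$ for \eqref{Lip} and $\beta>1/2$ for \eqref{W22}.

\emph{Sufficiency in part 1.} Let $p>2$ and $p(1-\Lambda)<2$. Choose $q>p$ and $\beta<\min(1,\Lambda)$ with $q(1-\beta)<2$. If $Tn=0$ on $I(x_0,8r)$, then Theorem \ref{main} and Lemma \ref{vertex} give
$$|T(x)|\le C\Big(1+\frac r{\dist(x,V)}\Big)^{1-\beta}\Big(\fint_{D(x_0,4r)}|T|^2\Big)^{1/2}\qquad\text{for }x\in D(x_0,2r).$$
If $x$ lies in the approach region of $y\in\partial\Omega$, then $\dist(x,V)\ge c\dist(y,V)$. For $y\in I(x_0,r)$, the part of the approach region outside $D(x_0,2r)$ is handled by interior estimates. Since $V$ is finite and $q(1-\beta)<2$, we obtain
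\begin{equation}\label{RH}
\Big(\fint_{I(x_0,r)}|(T)^*|^q\Big)^{1/q}\le C\Big(\fint_{I(x_0,Cr)}|(T)^*|^2\Big)^{1/2}.
\end{equation}

By Shen's real variable method \cite{Sh}, the $L^2$ solvability and \eqref{RH} imply \eqref{Lp}. This implication is proved in \cite[Theorem 3.1]{GS} for $\mu=0$. The proof uses only linearity and the $L^2$ estimate, so it applies to all of our systems. In the traction cases, the localized data are corrected, away from the given ball, to be orthogonal to the rigid motions.

\emph{Necessity in part 1.} Suppose that $\Lambda<1$. By interpolation with the $L^2$ estimate, it suffices to show that \eqref{Lp} fails for $p=2/(1-\Lambda)$.

The infimum defining $\Lambda$ is attained, since $V$ is finite and each $\cH_1$ is finite-dimensional. Place the corresponding vertex at the origin. Let $T_0\ne0$ be a homogeneous stress in the tangent cone $K\supset\Omega$, with $\re\lambda=\Lambda$. We have $n(y)\cdot y=0$ on $\partial K$, so Theorem \ref{local} applies away from the origin. It gives $|T_0(x)|\le C|x|^{\Lambda-1}$.

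For small $t>0$, the field $T_t(x)=T_0(x+te_3)$ is the stress of a solution that is smooth in $\overline\Omega$. It satisfies $|T_t(x)|\le C(|x|+t)^{-2/p}$. By homogeneity, each dyadic annulus between the radii $Ct$ and $c$ contributes at least a fixed positive amount to $\|(T_t)^*\|_{L^p}^p$. Thus
$$\|(T_t)^*\|_{L^p(\partial\Omega)}^p\ge c\log(1/t).$$

Now let $\rho\to0$ and $t/\rho\to0$. The graphs of $\psi_\rho+t/\rho$ approach $\partial K$ from above, and their normals converge a.e. Since $T_0n=0$ on $\partial K$ in the nontangential sense, dominated convergence gives
$$\int_{\partial\Omega\cap\{\rho<|x|<2\rho\}}|T_tn|^p\to0.$$
Hence $\|T_tn\|_{L^p(\partial\Omega)}^p=o(\log(1/t))$, and \eqref{Lp} fails for the real or the imaginary part of $T_t$.
\end{proof}

\section{The Stokes equations near a vertex}

Throughout this section, $T=\nabla u-\phi I$ and $\dv u=0$. We begin with a weighted form of the inequality that underlies \cite[Theorem 2.1]{GS}.

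\begin{lemma}\label{grisvard}
Let $\psi\in\cC$, and let $u$ be a complex free solution in $D_{2R}$. Let $w\in C_0^\infty(\R^3)$ be nonnegative and vanish on $\Omega_\psi\setminus D_R$. Then
\begin{equation}\label{gris}
\int_{\Omega_\psi}w\big(|\nabla^2u|^2+|\nabla\phi|^2\big)\le\int_{\Omega_\psi}\partial_i\partial_jw\;T_{\alpha i}\overline{T_{\alpha j}}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $u$ is real. Then $\partial_iT_{\alpha j}\partial_jT_{\alpha i}=|\nabla^2u|^2+|\nabla\phi|^2$.

If $\psi$ is smooth, integrate by parts twice, using that the rows of $T$ are divergence-free and tangent to the boundary. The only boundary term is the integral of $w\,n_iT_{\alpha j}\partial_jT_{\alpha i}=-w\,T_{\alpha i}T_{\alpha j}\partial_jn_i$. It is nonpositive by convexity.

In general, approximate $\psi$ by smooth $\psi^j\in\cC$. In each of the corresponding domains $D_{2R}$, solve the variational Neumann problem with the data of $u$ on $\partial D_{2R}$, transported by the vertical shift. These are free solutions with bounded energy. Their stresses converge to $T$, by Lemma \ref{compact} and uniqueness. Now apply Fatou's lemma.
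\end{proof}

\begin{proof}[Proof of Theorem \ref{stokes}]
Let $T$ be a homogeneous stress in the cone over $\omega=\omega_v$, with $\re\lambda\le1$. We must show that $T=0$. By \eqref{gris}, $\nabla T$ is square integrable near the origin. We may therefore assume that $\gamma:=2\re\lambda-1$ lies in $(0,1]$.

On $\omega$, let $a=Tx$, and let $b=T(I-x\otimes x)$ be the tangential part of $T$. Write $\|\cdot\|$ for the norm in $L^2(\omega)$, and put $P=\|\nabla^2u\|^2+\|\nabla\phi\|^2$. In \eqref{gris}, take $w=|x|^{-\gamma}h(L^{-1}\log|x|)$ with $0\le h\in C_0^\infty(\R)$, and let $L\to\infty$. This gives
\begin{equation}\label{s1}
\gamma^{-1}P+\|b\|^2\le(1+\gamma)\|a\|^2.
\end{equation}

We next estimate the spherical gradient of $a$. At a given point of $\omega$, choose coordinates with $x=e_3$. For $j=1,2$, we have $\partial_ja_\alpha=b_{\alpha j}+\partial_jT_{\alpha3}$. We claim that
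\begin{equation}\label{s2}
\sum_{j\le2}\sum_\alpha|\partial_jT_{\alpha3}|^2\le\tfrac{17}{14}\big(|\nabla^2u|^2+|\nabla\phi|^2\big).
\end{equation}
For $\alpha\le2$, the terms on the left are $|\partial_j\partial_3u_\alpha|^2$, and they occur in $|\nabla^2u|^2$. For $\alpha=3$ and $j=1$, put $X=\partial_1^2u_1$, $Y=\partial_1\partial_3u_3$ and $Z=\partial_1\phi$. The Stokes equations give $\partial_1\partial_2u_2=-X-Y$ and $(\partial_2^2+\partial_3^2)u_1=Z-X$. These derivatives therefore contribute at least
$$q=2|Y|^2+|X|^2+2|X+Y|^2+\tfrac12|Z-X|^2+|Z|^2$$
to $|\nabla^2u|^2+|\nabla\phi|^2$. Since
$$14\,\partial_1T_{33}=14(Y-Z)=12Y-5X+2(X+Y)-3(Z-X)-11Z,$$
the Cauchy inequality gives $196\,|\partial_1T_{33}|^2\le238\,q$. The case $j=2$ is the same, and no derivative is used twice. This proves \eqref{s2}.

The equation and the boundary condition imply that $\int_\omega a=0$. Let $\sigma_1$ be the first nonzero Neumann eigenvalue of $\omega$. By \eqref{s1} and \eqref{s2},
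$$\sigma_1\|a\|^2\le\Big(\|b\|+\sqrt{\tfrac{17}{14}P}\Big)^2\le\Big(1+\tfrac{17}{14}\gamma\Big)(1+\gamma)\|a\|^2\le\tfrac{31}7\|a\|^2.$$
If $\sigma_1>31/7$, then $a=0$, and $b=0$ by \eqref{s1}. Thus $\cH_1=\{0\}$, and $\lambda(v)>1$ by \eqref{split}.

Suppose now that $\omega$ has diameter at most $\pi/2$. We apply the comparison theorem of Bakry and Qian \cite{BQ} to smooth convex domains exhausting $\omega$. It shows that $\sigma_1$ is at least the first nonzero Neumann eigenvalue $\sigma$ of $-f''+(\tan t)f'$ on $(-\pi/4,\pi/4)$. For a corresponding eigenfunction $f$, the function $F=f'\sqrt{\cos t}$ vanishes at the endpoints and satisfies
$$-F''+\big(\tfrac12+\tfrac34\tan^2t\big)F=\sigma F.$$
Hence $\sigma_1\ge4+\frac12>\frac{31}7$.

The remaining assertions follow from Theorem \ref{range} when $p\ge2$. The range $1<p<2$ holds in every bounded Lipschitz domain in $\R^3$ with connected boundary \cite{MW}.
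\end{proof}

\end{document}
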